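\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\begin{titlepage}
\hbox to \hsize{\hfil December, 2026}
\vfill
\begin{center}
{\large\bf Universality of the asymptotics in inclusive\\ and diffractive deep-inelastic scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
We prove that the diffractive $\gamma^*p$ cross-section is at least a constant times the square of the total one divided by $\ln^3 s$, up to a power correction. The assumptions are the axioms of massive local field theory, a bounded $e^+e^-$ ratio $R$ and the momentum sum rule. Unless the total cross-section falls, the asymptotic inclusive and diffractive intercepts are both equal to one. Their observed difference is then preasymptotic in any such theory, and photon diffraction cannot die out as a power of the energy.\\[2ex]
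PACS number(s): 11.10.Cd, 12.40.Nn, 13.60.Hb
\end{abstract}
\vfill
\end{titlepage}

Power fits to high-energy data do not return a single Pomeron intercept. They give about $1.08$ for hadronic cross-sections, up to about $1.4$ for $F_2$ at small $x$, and about $1.2$ for diffraction in deep-inelastic scattering \cite{tt,zeus,rev}. This has been read as evidence for more than one Pomeron \cite{dl}. Troshin and Tyurin \cite{tt} attributed it instead to preasymptotics. In their unitarized chiral quark model all these cross-sections behave as $a+b\sqrt s$ at present energies. At higher energies the model loses this universality: $F_2$ grows as $\ln^2(1/x)$, while $d\sigma^{diff}/dM_X^2$ falls as a power of $s$.

For hadrons, general principles tie diffraction to the total cross-section through the inequality $\sigma_{el}\ge c\,\sigma_{tot}^2/\ln^2s$ \cite{mar}. A virtual photon has no elastic channel at lowest order in $\alpha$, and the on-shell proofs do not apply to it \cite{pet,glm}. The known relations rest on Gribov's picture \cite{grib}, in which the photon turns into hadrons long before reaching the target. One postulates a dispersion relation in the photon mass, or uses colour dipoles. This yields a $\ln^3s$ ceiling and the black-disc limit of diffraction \cite{glm,fsw}, and sum rules between forward diffraction and the total cross-section \cite{ks}. We know of no lower bound on photon diffraction that avoids such a postulate.

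Here we derive Gribov's picture from local field theory and obtain such a bound. We work to lowest order in $\alpha$ and assume the following.
\begin{enumerate}
\item[(i)] The strong interaction obeys the Wightman axioms, with a unique vacuum $\Omega$, a mass gap $\mu$, $P$ and $T$ invariance, and complete sets of in and out states. The current $J^\mu$ is Hermitian, conserved and local relative to all fields. The proton is created by a local field $\phi$, and its mass $m$ is isolated in the mass spectrum of $\phi\Omega$.
\item[(ii)] The $e^+e^-$ ratio is bounded on average: $\int_0^{M^2}R(M'^2)\,dM'^2\le CM^2$.
\item[(iii)] $\int_0^1F_2(x,Q^2)\,dx\le C$ for all large $Q^2$.
\end{enumerate}
In QCD, (ii) is given by asymptotic freedom and (iii) by the momentum sum rule.

We use units with $2m=1$. Let $\sigma=\sigma_T+\sigma_L$ be the total cross-section for $\gamma^*(q)+p$ at energy $W$. Fix $t_0>0$ and $1/2<\beta<1$. Let $\sigma_D$ be the part of $\sigma$ due to events $\gamma^*p\to Xp$ with
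\begin{equation}
|t|\le t_0,\qquad M_X^2\le (W^2)^{\beta}. \label{cuts}
\end{equation}
The axioms define cross-sections only as measures, so we integrate over bins. For fixed $0<Q_1^2<Q_2^2$ put
\[
\bar\sigma=\int_s^{2s}\frac{dW^2}{s}\int_{Q_1^2}^{Q_2^2}dQ^2\,\sigma,\qquad
\bar\sigma_D=\int_{s/2}^{4s}\frac{dW^2}{s}\int_{Q_1^2/2}^{2Q_2^2}dQ^2\,\sigma_D .
\]
Our result is this. {\em Under {\rm(i)--(iii)}, for every $0<\gamma<2\beta-1$ there is a constant $C$ such that, for all large $s$,}
\begin{equation}
\bar\sigma^{\,2}\le C\ln^3s\,\bigl(\bar\sigma_D+s^{-\gamma}\bigr). \label{main}
\end{equation}

To prove it we express the cross-sections through wave packets and show that impact parameters beyond $C\ln s$ do not contribute. We then write the state produced by the current as the difference of an outgoing and an incoming scattering state, plus a small contact term. The Schwarz inequality finishes the proof.

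For a space-time point $y$ put $u=y^0-y^3$ and $v=y^0+y^3$, and for a momentum put $p_\pm=(p^0\pm p^3)/2$. Then $p\cdot y=p_+u+p_-v-p_\perp y_\perp$ and $y^2=uv-y_\perp^2$, and the operators $P_\pm$ are non-negative. We write $|y|$ for the Euclidean length and $J$ for $J^1$. The operator $J(f)$ transfers momenta in the support of $\tilde f(q)=\int d^4y\,e^{iq\cdot y}f(y)$. With $k=-q_-$ we have $Q^2=4q_+k+q_\perp^2$.

A vector is called negligible if its norm is $O(s^{-\infty})$, and a test function if each of its Schwartz norms is. By temperedness, a product of smeared fields acting on $\Omega$ is bounded by fixed Schwartz norms of the test functions. The constants $c,C$ never depend on $s$.

We need cutoffs of Ehrenpreis type \cite{hor}. Let $\tilde\eta_{\delta,n}$ be the convolution of the indicator of $[-5\delta/2,5\delta/2]$ with $n$ normalized indicators of $[-\delta/n,\delta/n]$ and one fixed, even, non-negative, smooth function of unit integral supported in $[-\delta/2,\delta/2]$. It equals one on $[-\delta,\delta]$ and vanishes outside $[-4\delta,4\delta]$. Its $j$-th derivative is bounded by $(n/\delta)^j$ for $j\le n$, and also by a constant independent of $n$. Its inverse Fourier transform is even, entire and real on the real axis. Multiplying the transforms of the factors gives, for every $j$ and uniformly in $n$,
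\begin{equation}
|\eta_{\delta,n}(z)|\le C_j\,e^{4\delta|{\rm Im}\,z|}(1+|z|)^{-j}
\min\Bigl\{1,\Bigl(\frac{n}{\delta|z|}\Bigr)^n\Bigr\}. \label{eta}
\end{equation}
Below $\eta=\eta_{\delta,n}$, where $\delta$ is a small constant and $n=\lceil A\ln s\rceil$, with $A$ to be chosen. In particular $\delta$ is so small that the cube of half-width $16\delta$ about $(m,{\bf 0})$ meets the spectrum of $\phi\Omega$ only on the mass shell.

The proton is prepared by the Haag--Ruelle operators
\[
B_\tau=\phi(g_\tau),\qquad
\tilde g_\tau(p)=e^{i\tau(p^0-E_p)}\,\tilde\eta(p^0-m)\prod_{i=1}^3\tilde\eta(p^i),
\]
where $E_p=({\bf p}^2+m^2)^{1/2}$. The vector $\psi=B_\tau\Omega$ is a one-proton state independent of $\tau$. We normalize it by a factor which stays between fixed positive limits. With $z=y-(\tau,{\bf 0})$, for all $\alpha$ and $j$,
\begin{equation}
|\partial^\alpha g_\tau(y)|\le C_{\alpha j}\,e^{-n/2}(1+|z|)^{-j}
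\quad\mbox{if}\quad |z|\ge|\tau|/20+C_0n. \label{loc}
\end{equation}
Indeed, within a complex distance $r\le\delta$ of the support, $|{\rm Im}\,E_p|\le\epsilon r$ with $\epsilon=O(\delta)$. Use Cauchy's estimate for $p^\alpha e^{-i\tau E_p}$ with $r=\min(\delta,n/\epsilon|\tau|)$, and integrate by parts $n$ times along the largest component of $z$. This bounds the left side by $C[2e(2n/\delta+\epsilon|\tau|)/|z|]^n$, which is at most $Ce^{-n}$ in the stated region if $\delta$ is small. A fixed number of integrations by parts gives the usual bound $C(1+|z|)^{-2j}$. The geometric mean of the two is Eq.~(\ref{loc}).

The photon is described by
\[
f_\omega(y)=e^{-i\omega u}\,\omega^{-1/2}{\cal F}(v/\omega)\,w(y),\qquad
w(y)=\eta(u)\eta(y^1)\eta(y^2)\cos(8\delta y^1),
\]
with ${\cal F}(v)=\int d\kappa\,\tilde{\cal F}(\kappa)e^{i\kappa v}/2\pi$. The smooth function $\tilde{\cal F}$ equals one for $3Q_1^2/4\le4\kappa\le3Q_2^2/2$ and is supported in $2Q_1^2/3\le4\kappa\le5Q_2^2/3$. Since $\tilde f_\omega$ has $q_-<0$, the spectral condition gives $J(f_\omega)\Omega=0$. We average over $\omega\in I=[2s/3,3s]$. The weight
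\[
\rho(q)=\int_I\frac{d\omega}{s}\,|\tilde f_\omega(q)|^2
\]
is bounded, and it is supported where $q_+\asymp s$, $k\asymp1/s$, $4\delta\le|q^1|\le12\delta$ and $|q^2|\le4\delta$. (In this last condition $q^2$ is the second component.) Hence $\int dk\,\rho\le C/s$ and $\int d^4q\,\rho\le C$.

Let $\psi_{V,b}$ be $\psi$ translated by $(u,v,y_\perp)=(0,V,b)$. Integration over $V$ and $b$ sets the initial momenta in an amplitude and its conjugate equal. So for spacelike momentum transfer and any translation-invariant projector $\Pi$ we have the golden rule
\begin{equation}
\int dV d^2b\,\|\Pi J(f)\psi_{V,b}\|^2=\int d\nu(p)\int d^4q\,|\tilde f(q)|^2\,{\cal W}^{11}_\Pi(p,q). \label{gold}
\end{equation}
Here ${\cal W}_\Pi$ is the hadronic tensor restricted to the final states selected by $\Pi$. The measure $d\nu$ is $|\psi(p)|^2d^3p$ times a smooth positive kinematic factor. For $\Pi=1$ the component ${\cal W}^{11}$ does not depend on the proton spin, and
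\[
{\cal W}^{11}=\Bigl(1-\frac{(q^1)^2}{Q^2}+\lambda\Bigr){\cal W}_T+\lambda{\cal W}_L,\qquad
\lambda=\frac{(p^1+q^1\,p\cdot q/Q^2)^2}{m^2+(p\cdot q)^2/Q^2},
\]
\[
{\cal W}_T+{\cal W}_L=\Bigl(1+\frac{4m^2x^2}{Q^2}\Bigr)\frac{F_2}{2x}=\frac{W^2-m^2}{8\pi^2\alpha}\,\sigma .
\]
Both coefficients in ${\cal W}^{11}$ are bounded when $q_\perp$ is bounded and $Q^2\ge Q_1^2/2$. On the support of $\rho$ they are also bounded away from zero, since $\lambda\to(q^1)^2/Q^2$ there.

From now on $\Pi$ projects on the closed span of the states $a^\dagger_{out}(\psi')X$, where $\psi'$ is a proton with $|p'^i|\le4\delta$ and $X$ has
\[
P_-\le K=s^{\beta-1}/32 .
\]
On the support of $\rho$ such events have $M_X^2\le16sK$ and $|t|\le192\delta^2$, so they obey Eq.~(\ref{cuts}) for small $\delta$. By positivity, ${\cal W}_\Pi^{11}$ is at most the spin-summed tensor of all events obeying Eq.~(\ref{cuts}), which has the decomposition just given.

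At fixed $p$ and $q_\perp$ we have $W^2=(1+O(\delta))q_++O(1)$ and $dq_+dk\asymp dW^2dQ^2/s$. For small $\delta$ the support of $\rho$ lies within the bin of $\bar\sigma_D$. Moreover $\rho\ge c$ on the bin of $\bar\sigma$ for $q_\perp$ in a fixed open set. Thus, with $\Psi=J(f_\omega)\psi_{V,b}$,
\begin{equation}
\int_I\frac{d\omega}{s}\int dVd^2b\,\|\Psi\|^2\ge c\,s\,\bar\sigma,\qquad
\int_I\frac{d\omega}{s}\int dVd^2b\,\|\Pi\Psi\|^2\le C\,s\,\bar\sigma_D. \label{bins}
\end{equation}

We now show that large impact parameters do not contribute. For $h\in{\cal S}(\mathbb R^8)$ let $O_h=\int h(y,y')J(y)J(y')$ and
\[
{\cal C}_{V,b}(h)=\langle\psi_{V,b},O_h\psi_{V,b}\rangle-\langle\Omega,O_h\Omega\rangle,\qquad d=(b^2+V^2/4)^{1/2}.
\]
There is a Schwartz norm $\|\cdot\|_*$, fixed by the orders of the Wightman functions, such that for $d\ge C_1n$ and every $j$
\begin{align}
|{\cal C}_{V,b}(h)|&\le C_j\,e^{-n/2}d^{-j}\|h\|_* &&\mbox{if $h$ is supported in }|y|,|y'|\le d/10, \label{cl1}\\
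|{\cal C}_{V,b}(h)|&\le C\,d^{-4}\|h\|_* &&\mbox{for all }h. \label{cl2}
\end{align}
To see this, create $\psi_{V,b}$ by the translate of $B_{-V/2}$. It is centred at time zero, at distance $d$ from the origin. By Eq.~(\ref{loc}) we may replace it by an operator $B'$ localized within $d/10$ of its centre, with an error of the size allowed in Eq.~(\ref{cl1}). Then $B'$ and $B'^\dagger$ commute with $O_h$, even after time shifts up to $d/2$.

The cluster theorem \cite{fred} states that if $O_1$ and $O_2$ commute under time shifts up to $\tau$, then
\[
|\langle O_1O_2\rangle-\langle O_1\rangle\langle O_2\rangle|\le e^{-\mu\tau}
\bigl(\|O_1^\dagger\Omega\|\|O_2\Omega\|+\|O_1\Omega\|\|O_2^\dagger\Omega\|\bigr).
\]
Its proof uses only these four vectors, so it applies to smeared fields. With $O_1=O_h$ and $O_2=B'^\dagger B'$ it gives Eq.~(\ref{cl1}). For Eq.~(\ref{cl2}), split off the part of $h$ outside radius $d/20$. Translation costs a fixed power of $d$ on this part, and we recover it by enlarging the weight in $\|\cdot\|_*$.

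Apply the same splitting to $h=\bar f_\omega\otimes f_\omega$, for which ${\cal C}_{V,b}(h)=\|\Psi\|^2$. Since $f_\omega$ decays on the scale $s$, we get $\|\Psi\|^2=O(d^{-\infty})$ for $d\ge s^2$. This region is negligible in Eq.~(\ref{bins}).

For smaller $d$ we combine causality with positivity, following the idea of Martin \cite{mar2}. Let $|b|\ge b_0=C_2n$ with $C_2\ge C_1$, and put
\[
D_b(h)=\int dV\,{\cal C}_{V,b}\bigl(h(y,y')-h(y',y)\bigr).
\]
By Eq.~(\ref{cl2}), $|D_b(h)|\le C\|h\|_*$. The distribution $D_b$ is antisymmetric and invariant under a common shift of $v$ and $v'$. By locality it is supported in $(u-u')(v-v')\ge0$. For a kernel $\Gamma(u,v)$ write
\[
D_b[\Gamma]=D_b\bigl(w(y)w(y')\zeta(v')\,\Gamma(u-u',v-v')\bigr),
\]
where $\zeta\in C_0^\infty(-1,1)$ has unit integral. Shift invariance lets us replace any $h$ by $\zeta(v')$ times the integral of $h$ over common shifts. It follows that $D_b[\Gamma]$ changes sign under $(u,v)\to(-u,-v)$, and that $D_b(\bar f_\omega\otimes f_\omega)=D_b[\Gamma_\omega]$, where
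\[
\Gamma_\omega(u,v)=\int\frac{d\kappa}{2\pi}\,|\tilde{\cal F}(\kappa)|^2e^{i(\omega u-\kappa v/\omega)} .
\]
Define $\Delta_b(\omega)=D_b[\Gamma_\omega]$ for all real $\omega\ne0$. It is odd in $\omega$. The norm of its test function is at most $C(|\omega|+|\omega|^{-1})^{N_0}$, with $N_0$ fixed by $\|\cdot\|_*$. For $\omega\ge2$ the operator $J(f_\omega)^\dagger$ annihilates both $\Omega$ and $\psi_{V,b}$, because $P_+\ge0$. Therefore
\begin{equation}
\Delta_b(\omega)=\int dV\,\|J(f_\omega)\psi_{V,b}\|^2\ge0,\qquad\omega\ge2. \label{pos}
\end{equation}

Fix an odd $N\ge N_0+2$ and put
\[
r(\omega)=\omega^{-N}\Bigl(\frac{\omega^2}{\omega^2+16}\Bigr)^n,\qquad
\Gamma=\int_{-\infty}^\infty d\omega\,r(\omega)\Gamma_\omega .
\]
The corresponding integral of test functions converges in $\|\cdot\|_*$, uniformly for large $n$, so $\int r\Delta_b\,d\omega=D_b[\Gamma]$.

For $u,v\ge0$ the exponential in $\Gamma_\omega$ is bounded in the upper half of the $\omega$ plane. We may then contract the contour to the circle $|\omega-4i|=2$. On this circle $|r|\le3^n$, ${\rm Im}\,\omega\ge2$ and ${\rm Im}(-1/\omega)\ge1/18$. So on the first quadrant $\Gamma$ coincides with an entire function which, together with each derivative, is bounded by $C3^ne^{-c(u+v)}$ for $u,v\ge-1$. The third quadrant is the same, since $\Gamma$ is odd.

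Hence on the set $uv\ge0$ we have $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ is $\Gamma$ cut off smoothly at $|u|+|v|=Cn$, and all Schwartz norms of $\Gamma''$ are $O(e^{-n})$. A distribution of finite order annihilates a function whose derivatives up to that order vanish on its support (\cite{hor}, Theorem 2.3.3). So $D_b[\Gamma]=D_b[\Gamma']+O(e^{-n})$.

In $D_b[\Gamma']$ we cut off $w$ where $|u|+|y_\perp|>Cn$. By Eq.~(\ref{eta}) this costs $O(e^{-n})$. If $C_2$ is large, the remaining test function is supported within radius $b_0/10$, and Eq.~(\ref{cl1}) gives $|D_b[\Gamma]|\le Ce^{-n/2}$.

The interval $|\omega|\le2$ contributes $O(4^{-n})$ to $\int r\Delta_b\,d\omega$. Elsewhere the integrand is non-negative by Eq.~(\ref{pos}), and $r\ge cs^{-N}$ on $I$. Thus
\[
\int_Id\omega\,\Delta_b(\omega)\le Cs^Ne^{-n/2},\qquad |b|\ge b_0 .
\]
Since $N$ does not depend on $A$, we may choose $A=2(N+4)$. Integration over $b_0\le|b|\le s^2$ now shows that, up to $O(1/s)$, the first integral in Eq.~(\ref{bins}) comes from the region
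\begin{equation}
{\cal A}=\{(V,b):\ |b|\le b_0,\ d\le s^2\},\qquad b_0=O(\ln s). \label{rad}
\end{equation}

Inside this region we divide the photon wave into the parts before, near and behind the proton. The middle part must keep a spacelike momentum, so that assumption (iii) applies to it. We therefore need a Schwartz function
\[
\chi(v)=\int_1^\infty d\kappa\,\tilde\chi(\kappa)e^{i\kappa v}
\]
such that $1-\chi$ vanishes to infinite order at $v=0$. There is a continuous, rapidly decreasing function on $[1,\infty)$ with integral one and all higher moments zero (\cite{stein}, Ch.~VI, \S3.2). Its multiplicative convolution with a function in $C_0^\infty(1,2)$ of unit integral serves as $\tilde\chi$. The functions $\chi_\pm(v)=\theta(\pm v)(1-\chi(v))$ are then smooth, and their derivatives are Schwartz functions.

Introduce the scales
\[
T=s^{1-\beta},\qquad \ell=s^\varepsilon T,\qquad \varepsilon=(2\beta-1-\gamma)/3 .
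\]
For any $v_0$ with $|v_0-V|\le T$, split $f_\omega=f_0+f_++f_-$, where
\[
f_0=f_\omega\,\chi\Bigl(\frac{v-v_0}{\ell}\Bigr),\qquad
f_\pm=f_\omega\,\chi_\pm\Bigl(\frac{v-v_0}{\ell}\Bigr).
\]
The function $\tilde f_0$ is supported in $k\ge1/\ell$. Hence $J(f_0)\Omega=0$, and so $J(f_+)\Omega=-J(f_-)\Omega$.

Take a smooth function $0\le\vartheta\le1$ supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$, and define the hadronic state
\[
\Phi=\vartheta(P_-/K)\,J(f_+)\Omega=\pm J(h_\pm)\Omega,\qquad \tilde h_\pm=\vartheta(q_-/K)\tilde f_\pm .
\]
Each derivative of $f_\pm$ in $v$ gains a factor $1/\ell$, while $K\ell=s^\varepsilon/32$. So $h_\pm-f_\pm$ is negligible. We claim that, uniformly for $\omega\in I$, $(V,b)\in{\cal A}$ and $|v_0-V|\le T$,
\begin{equation}
\Psi=a^\dagger_{out}(\psi_{V,b})\Phi-a^\dagger_{in}(\psi_{V,b})\Phi+J(f_0)\psi_{V,b}+O(s^{-\infty}). \label{rep}
\end{equation}
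This is Gribov's picture as a statement about vectors in Hilbert space.

To prove Eq.~(\ref{rep}), translate the proton to the origin, so that $|v_0|\le T$. This changes each Schwartz norm by at most a power of $s$. The function $f_+$ is negligible for $|u|\ge T$. It is also negligible for $v\le10T$, because $\chi_+$ is flat at zero and $T/\ell=s^{-\varepsilon}$. By Eq.~(\ref{loc}), $g_{4T}$ is negligible outside $3T\le u,v\le5T$. The remaining supports are spacelike separated, so
\begin{equation}
J(f_+)\psi=J(f_+)B_{4T}\Omega=B_{4T}\Phi+O(s^{-\infty}). \label{comm}
\end{equation}

We must still show that the hadrons in $\Phi$ do not meet the proton later. Their number can grow with $s$, and the usual Haag--Ruelle estimates are not uniform in it. We shall prove that, uniformly in $s$,
\begin{equation}
\|\partial_\tau B_\tau\Phi\|=O(\tau^{-\infty}),\qquad\tau\ge4T. \label{prop}
\end{equation}
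The argument is a quantitative version of the one behind Kashiwara's theorem on analytic wave front sets (\cite{hor}, \S9.6).

We have $\partial_\tau B_\tau=\phi'(G_\tau)$, where $\phi'=(\Box+m^2)\phi$ and $\tilde G_\tau=-i\tilde g_\tau/(p^0+E_p)$. The function $G_\tau$ also obeys Eq.~(\ref{loc}). Since $s\le\tau^{1/(1-\beta)}$, each Schwartz norm of $G_\tau$ and $h_+$ is bounded by a power of $\tau$. Up to $O(\tau^{-\infty})$ in every such norm, $G_\tau$ equals a function $G'$ supported within $\tau/10$ of $(\tau,{\bf0})$. To the same accuracy $h_+$ equals a function $h'$ supported in $|u|\le\tau/10$, $v\ge-\tau$. For the latter we use the decay of $w$ in $u$ and the vanishing of $f_+$ for $v\le-T$.

Put $c_0=\delta/30$ and $K_0=c_0/400$, and introduce two filters,
\[
\Lambda(y)=e^{-imy^0}\prod_{\mu=0}^3\eta_{4\delta,\lfloor c_0\tau\rfloor}(y^\mu),\qquad
\eta'=\eta_{K_0,\lceil5K_0\tau\rceil}.
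\]
Their Schwartz norms are bounded uniformly in $\tau$. They satisfy $G_\tau*\Lambda=G_\tau$ and, once $K\le K_0$, also $\tilde\eta'(P_-)\Phi=\Phi$. Hence
\begin{equation}
\partial_\tau B_\tau\Phi=\int dz\,\eta'(z)\,O\,e^{izP_-}J(h')\Omega+O(\tau^{-\infty}),\qquad O=\phi'(G'*\Lambda). \label{filt}
\end{equation}
Here $O\Omega=0$ exactly, since the support of $\tilde\Lambda$ meets the spectrum of $\phi\Omega$ only on the mass shell.

By Eq.~(\ref{eta}), $O$ is the sum of an operator localized within $\tau/5$ of $(\tau,{\bf0})$ and a remainder whose test function is bounded by $e^{-c_0\tau}$ times powers of $\tau$. The first part lies in $0.7\tau\le u,v\le1.3\tau$. It therefore commutes with $J(h')$ shifted by $z\ge4\tau$ in $v$.

For a unit vector $\Xi$ in the domain of the fields put
\[
{\cal G}(z)=\langle O^\dagger\Xi,\,e^{izP_-}J(h')\Omega\rangle .
\]
On the real axis $|{\cal G}(z)|\le\tau^{N'}|z+i|^{N'}$, with $N'$ independent of $\Xi$. For $z\ge4\tau$ the identity $O\Omega=0$ turns the operator product into a commutator, and the bound gains a factor $e^{-c_0\tau}$. Since $P_-\ge0$, the function ${\cal G}$ is bounded and analytic in the upper half-plane.

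Apply the two-constants theorem to ${\cal G}(z)/(z+i)^{N'}$. The first bound then holds in the whole half-plane. On the segment ${\rm Im}\,z=\tau$, $|{\rm Re}\,z|\le20\tau$, the harmonic measure of $[4\tau,\infty)$ is at least $\pi^{-1}\arctan(1/24)>1/80$. There the bound gains a factor $e^{-c_0\tau/80}=e^{-5K_0\tau}$.

Now move the contour in Eq.~(\ref{filt}), paired with $\Xi$, to ${\rm Im}\,z=\tau$. By Eq.~(\ref{eta}), $\eta'$ grows by at most $e^{4K_0\tau}$. For $|{\rm Re}\,z|\le20\tau$ the factor $e^{-5K_0\tau}$ is supplied by ${\cal G}$. For $|{\rm Re}\,z|\ge20\tau$ it is supplied by the last factor in Eq.~(\ref{eta}). The integral is thus bounded by $e^{-K_0\tau}$ times a power of $\tau$, uniformly in $\Xi$. This proves Eq.~(\ref{prop}).

It follows that $B_\tau\Phi$ converges in norm as $\tau\to+\infty$, and that the limit differs negligibly from $B_{4T}\Phi$. By Hepp's theorem \cite{hepp}, $B_\tau^\dagger X\to a_{out}(\psi)X$ for out states $X$ with non-overlapping velocities. These states span a dense set, so the limit is $a^\dagger_{out}(\psi)\Phi$. With Eq.~(\ref{comm}) this gives the first term of Eq.~(\ref{rep}).

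For $f_-$ we repeat the argument with $B_{-\tau}$ and $\Phi=-J(h_-)\Omega$. The half-line $[4\tau,\infty)$ is replaced by $(-\infty,-4\tau]$, and nothing else changes. This gives the second term and completes the proof of Eq.~(\ref{rep}).

It remains to estimate $\Phi$ and the contact term. For a vector depending on all our parameters define
\[
\nn{X}^2=\int_I\frac{d\omega}{s}\int_{\cal A}dVd^2b\int_{V-T}^{V+T}\frac{dv_0}{2T}\,\|X\|^2 .
\]
The total measure is bounded by a power of $s$, so negligible terms stay negligible.

Multiplication by a function $\xi((v-v_0)/\ell)$ acts on $\tilde f_\omega$ as a convolution in $k$. Let $\hat\xi(k)=\int dv\,e^{-ikv}\xi(v/\ell)$. Plancherel's theorem in $v_0$ gives
\begin{equation}
\int_I\frac{d\omega}{s}\int dv_0\,|\widetilde{f_\omega\xi}(q)|^2=\int\frac{dk'}{2\pi}\,\rho(q_+,k',q_\perp)\,|\hat\xi(k-k')|^2 . \label{pl}
\end{equation}

Take first $\xi=\chi_+$ and timelike $q$, so that $k<0<k'$. Then $|\hat\xi(k)|\le C|k|^{-1}(1+\ell|k|)^{-2}$. The vacuum spectral density of $J$ at mass $M$ is proportional to $R(M^2)(M^2+(q^1)^2)$. With $Q^2=4q_+k'+q_\perp^2$ we have $k'-k=(M^2+Q^2)/4q_+$ and $|dk|=dM^2/4q_+$. Since $\Phi$ does not depend on $V$ or $b$, assumption (ii) gives
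\begin{equation}
\nn{\Phi}^2\le C\,b_0^2\,s\int dM^2\,\frac{R(M^2)}{(M^2+Q_1^2)(1+M^2/s)^4}\le C\,s\ln^3s. \label{phi}
\end{equation}

Next take $\xi=\chi$. Then $|\hat\xi|\le C\ell$, and $\hat\xi$ is supported in $k\ge1/\ell$. Extend the integrations over $V$, $b$ and $v_0$ to all values. Equations (\ref{gold}) and (\ref{pl}), with $\int dk'\rho\le C/s$, give
\[
\nn{J(f_0)\psi_{V,b}}^2\le\frac{C\ell^2}{Ts}\,\sup_{p,q_\perp}\int_{q_+\asymp s,\ k\ge1/\ell}dq_+dk\,({\cal W}_T+{\cal W}_L).
\]
The condition $x\le1$ keeps $k$ bounded. So in this integral $p\cdot q\asymp s$, $x\asymp Q^2/s$ and $Q^2\ge s/\ell$. Consequently $dq_+dk\asymp s\,dx\,dQ^2/Q^2$ and ${\cal W}_T+{\cal W}_L\le CsF_2/Q^2$. Assumption (iii) now gives
\begin{equation}
\nn{J(f_0)\psi_{V,b}}^2\le\frac{C\ell^2s}{T}\int_{s/\ell}^\infty\frac{dQ^2}{Q^4}\int_0^1dx\,F_2\le\frac{C\ell^3}{T}=Cs^{1-\gamma}. \label{cont}
\end{equation}

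We can now conclude. Write Eq.~(\ref{rep}) as $\Psi=Y+Z$, where
\[
Y=Y_{out}-Y_{in},\qquad Y_{out,in}=a^\dagger_{out,in}(\psi_{V,b})\Phi .
\]
By Eq.~(\ref{cont}), $\nn Z^2\le Cs^{1-\gamma}$. The state $\Phi$ has $P_-\le K$, so it contains no slow proton, either incoming or outgoing. Hence $\|Y_{out}\|=\|Y_{in}\|=\|\Phi\|$. Also $\Pi Y_{out}=Y_{out}$ by the definition of $\Pi$. These two facts give an optical theorem for the virtual photon:
\begin{equation}
\|Y\|^2=2\,{\rm Re}\,\langle Y_{out},Y\rangle=2\,{\rm Re}\,\langle Y_{out},\Pi Y\rangle\le2\,\|\Phi\|\,\|\Pi Y\| . \label{opt}
\end{equation}
Integrating and using the Schwarz inequality, we obtain
\[
\nn\Psi^2\le4\,\nn\Phi\,\bigl(\nn{\Pi\Psi}+\nn Z\bigr)+2\,\nn Z^2 .
\]
By Eqs.~(\ref{bins}) and (\ref{rad}), the left side is at least $cs\bar\sigma-C/s$, while $\nn{\Pi\Psi}^2\le Cs\bar\sigma_D$. Inserting Eq.~(\ref{phi}), dividing by $s$ and squaring gives Eq.~(\ref{main}).

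We turn to the consequences. The inequality $\|Y\|\le2\|\Phi\|$ and Eq.~(\ref{phi}) reproduce the familiar ceiling $\bar\sigma\le C\ln^3s$ of Gribov's picture \cite{glm,fsw}. It holds in every bin, so it bounds $\bar\sigma_D$ too. Suppose that $\bar\sigma\ge s^{-\epsilon}$ at large $s$ for every $\epsilon>0$, as is the case for any non-decreasing, non-zero cross-section. Then Eq.~(\ref{main}) supplies the matching lower bound, and
\begin{equation}
\lim_{s\to\infty}\frac{\ln\bar\sigma}{\ln s}=\lim_{s\to\infty}\frac{\ln\bar\sigma_D}{\ln s}=0 . \label{univ}
\end{equation}
The intercepts defined by $\sigma\propto s^{\alpha_{\cal P}-1}$ and $\sigma_D\propto s^{2\alpha_{\cal P}-2}$ are then both equal to one, in every range of $Q^2>0$. The same holds for non-decreasing hadronic total and elastic cross-sections by the results of \cite{mar,mar2}.

The bound also controls the logarithms:
\begin{equation}
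\bar\sigma\ge c\ln^\kappa s\qquad\Longrightarrow\qquad\bar\sigma_D\ge c'\ln^{2\kappa-3}s . \label{logs}
\end{equation}
For $\kappa=3$ diffraction is a finite fraction of the total. For $\kappa=2$, the behaviour of $F_2$ found in \cite{tt}, it grows at least as $\ln s$. The power decrease proposed there for $\gamma^*p$ diffraction therefore cannot hold for the cross-section summed over the masses in Eq.~(\ref{cuts}). This sum includes the vector mesons, and our result does not say which masses carry it. The events selected by $\Pi$ do have a large rapidity gap, since every particle in $X$ has rapidity at least $\ln(\mu/2K)=(1-\beta)\ln s+O(1)$.

Antishadowing does not suppress these events. By Eq.~(\ref{opt}), the diffractive share of $Y$ at a given impact parameter is at least $\|Y\|^2/4\|\Phi\|^2$. This equals $1/2$ for complete absorption, $Y_{in}\perp Y_{out}$, and $1$ for complete reflection, $Y_{in}=-Y_{out}$.

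The result is asymptotic. We have not computed the constant in Eq.~(\ref{main}), so it neither confirms nor excludes the form $a+b\sqrt s$ at HERA energies. It also does not cover the point $Q^2=0$.

In summary, locality, the mass gap and two short-distance bounds force a virtual photon to scatter as a hadronic state. Diffraction then follows from the total cross-section through Eq.~(\ref{main}), with no use of vector dominance, dipoles or a unitarization scheme. If the total cross-section does not fall, the inclusive and diffractive channels share one asymptotic intercept, and the different values fitted to the data belong to the preasymptotic region.

\end{document}
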